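\documentclass{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\proof}{\noindent {\bf Proof}:\ }
\def\qed{{\hspace*{0mm}\hfill $\Box$\vspace{3mm}}}
\def\RR{\mathbb R}
\def\eps{\varepsilon}
\def\rmax{r_{\max}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Two-person Stochastic Games with Positive Costs Have Terminal Nash Equilibria in Stationary Strategies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every finite two-person stochastic game with positive local costs, in which the terminal is reachable from each position, has a Nash equilibrium (NE) in mixed stationary strategies that terminates with probability $1$. One pair of strategies serves all initial positions. Moves may be simultaneous and transitions random. There is no discounting, and neither player is assumed able to force termination. It is even enough that the costs are nonnegative and that the players cannot cycle forever at no cost to either of them.

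We also determine how far this extends. For deterministic positive shortest path games it holds with any number of players, while with chance moves it fails for three. It fails for two players once a single cycle is free for both. In particular, we obtain a two-person reachability game with perfect information and four decision positions that has no stationary $\eps$-NE for small $\eps$. Finally, we give a deterministic two-person mean payoff game with no NE in mixed stationary strategies.
\end{abstract}

\section{Introduction}
\subsection{Stochastic Shortest Path Games and Nash Equilibria}

Let $V$ be a finite set of {\em positions} and let $t\notin V$ be a {\em terminal}. In a position $u\in V$, each player $i\in\{1,\dots,n\}$ has a finite nonempty set $A_i(u)$ of actions. The players choose their actions simultaneously. If $a=(a_1,\dots,a_n)$ is chosen, then player $i$ pays the {\em local cost} $r_i(u,a)\ge 0$, and the play moves to $v\in V\cup\{t\}$ with probability $p(v\mid u,a)$. The play stops at $t$.

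We call this model a {\em stochastic shortest path} (SSP) game. It is {\em positive} if all local costs are positive. It has {\em perfect information} if in each position at most one player has a choice. If, in addition, all transitions are deterministic, then the game is played on a digraph whose vertices are divided among the players. These are the {\em shortest path} (SP) games of \cite{BG03,BEGV24}.

A {\em strategy} of a player assigns a probability distribution on the available actions to every history. It is {\em stationary} if this distribution depends only on the current position, and {\em pure} if it never randomizes. A {\em situation} $\sigma$ consists of one strategy per player. A play that reaches $t$ costs player $i$ the sum of that player's local costs, and an infinite play costs $+\infty$.\footnote{For positive games this is the usual convention. When zero costs are allowed it differs from \cite{BEGV24}, where a cycle of zero cost need not be penalized.} The {\em effective cost} $R_i(u,\sigma)$ is the expected cost of the play that starts in $u$.

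Given an initial position $s$, a situation $\sigma$ is an {\em $\eps$-NE} if no player $i$ can lower $R_i(s,\sigma)$ by more than $\eps$ by switching to another strategy, stationary or not. For $\eps=0$ it is a {\em Nash equilibrium} (NE). A stationary NE is {\em terminal} if the play reaches $t$ with probability $1$, or equivalently, if its effective costs are finite. A stationary situation that is a NE for every initial position is a {\em uniform} NE; it is then subgame perfect. A {\em terminal uniform} NE is one that is terminal from every position.

Boros, Elbassioni, Gurvich, and Vyalyi \cite{BEGV24} proved that a positive two-person SP game with a given initial position has a NE in pure stationary strategies. They obtained a terminal NE when one of the players can force termination, and conjectured that this condition is not needed. Their equilibrium depends on the initial position, and their model has no chance or simultaneous moves. With pure strategies there is little room beyond this. A pure uniform NE may fail to exist for two players \cite{BEGM12}, and a pure stationary NE may fail to exist for three \cite{GO14}.

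We show that, once the players may randomize, existence holds for two-person stochastic games in general. We use two assumptions.
\begin{itemize}
\item[(A1)] From every position, $t$ can be reached by a sequence of transitions that have positive probability under some choices of actions.
\item[(A2)] There is no nonempty set $K\subseteq V$ with action profiles $a(u)$, $u\in K$, such that $p(K\mid u,a(u))=1$ and $r_i(u,a(u))=0$ for all $u\in K$ and all players $i$.
\end{itemize}
Assumption (A1) says only that the players can terminate if they cooperate. Assumption (A2) holds in every positive game. More generally, it holds whenever each move has a positive cost for at least one player.

Let $m=|V|$, let $d$ be the largest size of an action set, let $\rho$ be the smallest positive transition probability, and let $\rmax$ be the largest local cost. Our main theorem reads as follows.

\begin{theorem}\label{t-main}
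Every two-person SSP game satisfying (A1) and (A2) has a terminal uniform NE in stationary strategies. Its effective costs are at most $2m\,\rmax\,(d^2/\rho)^m$.
\end{theorem}

Under perfect information, (A1) can be dropped.

\begin{corollary}\label{c-pi}
Every two-person SSP game with perfect information satisfying (A2) has a uniform NE in stationary strategies. It can be chosen to be terminal from every position from which some situation reaches $t$ with probability $1$.
\end{corollary}

This is the counterpart, for mixed strategies and with chance moves, of the conjecture of \cite{BEGV24}. It does not imply that conjecture, which concerns pure strategies.

The difficulty is that each player may wait for the other to make an expensive move towards $t$. Waiting raises the costs of the positions where it occurs, and higher costs give the players reason to wait longer elsewhere. The core of the proof is an a priori bound (Lemma~\ref{l-bound}) showing that, with two players, this feedback cannot grow without limit.

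\subsection{SP Games with Any Number of Players}

Without chance moves the number of players does not matter. Thus randomization overcomes the three-person counterexample of \cite{GO14}, and does so for all initial positions at once.

\begin{theorem}\label{t-n}
Every positive $n$-person SP game satisfying (A1) has a terminal uniform NE in stationary strategies.
\end{theorem}

\subsection{Necessary Conditions for Theorems~\ref{t-main} and~\ref{t-n}}

Assumption (A2) cannot be omitted from Theorem~\ref{t-main}, although an infinite play remains the worst outcome for both players.

\begin{theorem}\label{t-free}
There exist two-person games with perfect information, satisfying (A1), of the following two kinds.
\begin{itemize}
\item[(a)] An SP game that has no uniform NE in stationary strategies. Only one of its cycles is free for both players.
\item[(b)] An SSP game with four decision positions that has no stationary $\eps$-NE for $\eps\le 1/4000$. Only the moves into $t$ have nonzero costs, and these are at most $32$. The conclusion also holds if an infinite play costs $33$ instead of $+\infty$.
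\end{itemize}
\end{theorem}

In (b), replace each cost $c$ by a lottery that hits the player's absorbing target with probability $1-c/33$. The result is a two-person {\em reachability game} with perfect information and no stationary $\eps$-NE for small $\eps$. Such an example was known for three players \cite{KFSV09}; see also \cite{BGY13,GN21}. In the two-person examples known to us that exclude mixed stationary equilibria \cite{FTV96,SV03,BGY13,HR19}, either the moves are simultaneous or some player prefers an infinite play to a terminal outcome. In particular, the existence of stationary $\eps$-NE in reachability games, asserted in \cite{CMJ04} and quoted in \cite{AMS26}, fails already for two players.

Theorems~\ref{t-main} and~\ref{t-n} have no common generalization to positive $n$-person games with chance moves.

\begin{theorem}\label{t-three}
There is a positive three-person SSP game with perfect information, satisfying (A1), that has no terminal NE in stationary strategies.
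\end{theorem}

Since players without choices can be added to any example, these results fill in the following table. It records whether every game with perfect information satisfying (A1) has a terminal uniform NE in stationary strategies.

\begin{center}
\begin{tabular}{l|cc|cc}
 & \multicolumn{2}{c|}{positive costs} & \multicolumn{2}{c}{nonnegative costs}\\
 & deterministic & with chance & deterministic & with chance\\ \hline
$n=2$ & yes & yes & no & no\\
$n\ge3$ & yes & no & no & no
\end{tabular}
\end{center}

\begin{remark}
With simultaneous moves, (A1) is needed too. Let the players choose $a,b\in\mathbb Z_3$ in position $s$. If $a=b$, the play enters a position that it never leaves. Otherwise it terminates, with costs $(1,2)$ if $b=a+1$ and $(2,1)$ if $b=a-1$. In a terminal NE the two supports are disjoint, so one player uses a single action. The opponent's best response is unique, and against it the first player gains by switching to the third action. Hence no terminal NE exists.
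\end{remark}

\subsection{SSP Games among Stochastic Games}

A discounted game is an SSP game in which every move terminates with a fixed probability. For such games stationary equilibria exist by the theorem of Fink \cite{Fin64} and Takahashi \cite{Tak64}, and their argument works whenever every situation terminates. For two players, Theorem~\ref{t-main} removes this requirement.

Models in which some strategies do not terminate were treated by Bertsekas and Tsitsiklis \cite{BT91} for one player, and by Patek and Bertsekas \cite{PB99} in the zero-sum case. Deterministic positive games with $n$ players have subgame perfect equilibria in strategies with memory \cite{BBDG12}. For deterministic games with win/lose objectives such as reachability and safety, stationary ones were recently found by Alluwaym, Main, and Schewe \cite{AMS26}.

Our proof starts from the standard device of forcing every action to have a small probability \cite{Sel75}, and from a fixed point argument as in \cite{Fin64}. Unlike the proof in \cite{BEGV24}, it gives no polynomial algorithm. None should be expected, since the problem is PPAD-hard already for discounted two-person games with perfect information \cite{DGZ23}.

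One may also ask whether randomization restores existence for the {\em mean} effective cost, that is, the limit of the expected average cost per move. Gurvich \cite{Gur88} gave a deterministic two-person game of this kind with no NE in pure stationary strategies. Randomization does not help in general.

\begin{theorem}\label{t-mean}
There is a deterministic two-person game with perfect information and mean effective cost, with four decision positions, that has no NE in mixed stationary strategies from any initial position.
\end{theorem}

We were not able to decide whether such games always have a stationary $\eps$-NE for every $\eps>0$.

\subsection{Potential Transformations}

On digraphs, costs with no negative cycle can be made nonnegative by a potential transformation \cite{Gal58}. The same idea extends Theorem~\ref{t-main} to local costs of either sign. For such costs, let the effective cost be the expected total cost if the expected number of moves is finite, and $+\infty$ otherwise. A {\em circulation} is a nonzero vector $y(u,a)\ge0$ such that
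\[
\sum_a y(v,a)=\sum_{u,a}y(u,a)\,p(v\mid u,a)\qquad\text{for all } v\in V.
\]
Its cost for player $i$ is $\sum_{u,a} y(u,a)r_i(u,a)$.

\begin{corollary}\label{c-real}
Consider a two-person game with real local costs that satisfies (A1). Assume that every circulation has nonnegative cost for both players and positive cost for at least one. Then the game has a terminal uniform NE in stationary strategies.
\end{corollary}

This covers the two-person form of the standard assumption of \cite{BT91}, under which cycling forever is infinitely expensive.

\paragraph{Notation.} For a stationary situation $x$, we denote by $x_i(u,a_i)$ the probability that player $i$ chooses $a_i$ in $u$, and by $x_{-i}(u,a_{-i})$ the probability that the other players choose $a_{-i}$. A pair of numbers $(a,b)$ lists the costs of players 1 and 2 in this order.

\medskip

Section~\ref{s-main} proves Theorem~\ref{t-main} and its two corollaries. Theorems~\ref{t-n}, \ref{t-free}, \ref{t-three}, and \ref{t-mean} follow in Sections~\ref{s-n}--\ref{s-mean}.

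\section{Proof of Theorem~\ref{t-main}}\label{s-main}

The first two lemmas hold for any number of players. Fix $\eps\ge0$, a stationary situation $x$, and functions $\phi_i:V\cup\{t\}\to\RR$ with $\phi_i\ge0$ and $\phi_i(t)=0$. Define
\begin{equation}\label{e-Q}
Q_i(u,a_i)=\sum_{a_{-i}}x_{-i}(u,a_{-i})\Big(r_i(u,a)+\eps+\sum_v p(v\mid u,a)\,\phi_i(v)\Big),
\end{equation}
where $a=(a_i,a_{-i})$. We call $(x,\phi)$ an {\em $\eps$-solution} if the following hold for all players $i$, positions $u\in V$, and actions $a_i\in A_i(u)$.
\begin{itemize}
\item[(S1)] $x_i(u,a_i)\ge\eps$.
\item[(S2)] $\phi_i(u)=\sum_{b\in A_i(u)}x_i(u,b)\,Q_i(u,b)$.
\item[(S3)] If $x_i(u,a_i)>\eps$, then $a_i$ minimizes $Q_i(u,\cdot)$.
\end{itemize}

\begin{lemma}\label{l-exist}
Assume (A1) and $0<\eps<1/d$. Then an $\eps$-solution exists. In every $\eps$-solution, $\phi_i(u)$ is the effective cost of $x$ from $u$ with respect to the local costs $r_i+\eps$.
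\end{lemma}

\proof
Let $X$ be the set of stationary situations satisfying (S1). It is nonempty, compact, and convex. Every $x\in X$ gives positive probability to every action profile, so by (A1) it reaches $t$ with probability $1$ from every position. Hence the linear system (S2) has a unique solution $\phi^x$. This solution is the effective cost for the local costs $r_i+\eps$, and it depends continuously on $x$. Let $Q^x$ be given by \eqref{e-Q} for the pair $(x,\phi^x)$.

Let $F(x)$ be the set of all $y\in X$ such that, for each $i$ and $u$, the distribution $y_i(u,\cdot)$ minimizes $\sum_b y_i(u,b)Q^x_i(u,b)$ subject to (S1). The correspondence $F$ has nonempty convex values and a closed graph. By Kakutani's fixed point theorem there is an $x\in F(x)$. It satisfies (S3), since otherwise some probability could be shifted to a minimizing action.
\qed

\begin{lemma}\label{l-limit}
Assume (A2). Let $(x^k,\phi^k)$ be $\eps_k$-solutions, where $\eps_k\to0$ and the functions $\phi^k$ are uniformly bounded. If $(x,\phi)$ is a limit point of this sequence, then $x$ is a terminal uniform NE, and $R_i(u,x)=\phi_i(u)$ for all $i$ and $u$.
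\end{lemma}

\proof
Pass to a convergent subsequence. If $x_i(u,a_i)>0$, then $x^k_i(u,a_i)>\eps_k$ for all large $k$. Thus $(x,\phi)$ is a $0$-solution, and (S2) and (S3) give
\begin{equation}\label{e-bell}
\phi_i(u)=\min_{a_i}Q_i(u,a_i)\qquad\text{for all } i \text{ and } u\in V.
\end{equation}

Suppose that the Markov chain defined by $x$ has a recurrent class $K\subseteq V$. Average (S2) over the invariant distribution of $K$. The terms with $\phi_i$ cancel, so the mean local cost in $K$ is $0$ for every player. Local costs are nonnegative, so every action profile used in $K$ is free for all players. Such a profile also keeps the play in $K$, contradicting (A2). Therefore $x$ reaches $t$ with probability $1$ from every position, and (S2) yields $R_i(u,x)=\phi_i(u)$.

Now let player $i$ use an arbitrary strategy against $x_{-i}$, starting from $u$. If the play is infinite with positive probability, the effective cost is $+\infty$. Otherwise, let $v_N$ be the position after $N$ moves, with $v_N=t$ if the play has stopped. Applying \eqref{e-bell} $N$ times, we get
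\[
\phi_i(u)\le \mathbb E\big[\text{cost of the first $N$ moves}\big]+\mathbb E\big[\phi_i(v_N)\big].
\]
The last term tends to $0$, because $\phi_i$ is bounded and $\phi_i(t)=0$. So the deviation costs at least $\phi_i(u)$.
\qed

It remains to bound the $\eps$-solutions. We start from the position that is worst for player 1 and follow moves that make progress for player 2. Along these moves the cost of player 1 cannot drop too quickly, and yet it must reach $0$.

\begin{lemma}\label{l-bound}
Let $n=2$ and $0<\eps<1/d$, and put $C=\rmax+\eps$ and $L=d^2/\rho$. Then every $\eps$-solution satisfies $\phi_i(u)\le 2mCL^m$ for both players $i$ and all $u\in V$.
\end{lemma}

\proof
By symmetry it is enough to treat $i=1$. Let $M=\max_u\phi_1(u)$, and define
\[
\delta(v)=M-\phi_1(v)\ge0\qquad\text{for } v\in V\cup\{t\}.
\]
We claim that for every $u\in V$ there is a $v\in V\cup\{t\}$ such that
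\begin{equation}\label{e-step}
\phi_2(v)<\phi_2(u)\qquad\text{and}\qquad \delta(v)\le L\,(\delta(u)+2C).
\end{equation}

Fix $u$. Let $a^*$ and $b^*$ be most probable actions in $u$ of players 1 and 2, respectively. Each has probability at least $1/d>\eps$. By (S3), $a^*$ minimizes $Q_1(u,\cdot)$ and $b^*$ minimizes $Q_2(u,\cdot)$.

For an action $a$ of player 1, put
\[
D(a)=\sum_{b,v}x_2(u,b)\,p(v\mid u,a,b)\,\delta(v)\ge0 .
\]
Then $Q_1(u,a)=c(a)+M-D(a)$, where the expected local cost $c(a)$, including $\eps$, lies in $[0,C]$. By (S2),
\[
\delta(u)=\sum_a x_1(u,a)\big(D(a)-c(a)\big)\ge \frac{D(a^*)}{d}-C .
\]
Since $Q_1(u,a^*)\le Q_1(u,a)$, we also have $D(a)\le D(a^*)+C$. Together these inequalities give
\begin{equation}\label{e-D}
D(a)\le d\,(\delta(u)+2C)\qquad\text{for {\em every} action } a\in A_1(u).
\end{equation}

Next consider player 2. By (S2) and the choice of $b^*$,
\[
\phi_2(u)\ge Q_2(u,b^*)\ge\eps+\sum_{a,v}x_1(u,a)\,p(v\mid u,a,b^*)\,\phi_2(v).
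\]
Hence there are $a$ and $v$ with $p(v\mid u,a,b^*)>0$ and $\phi_2(v)<\phi_2(u)$. For this pair,
\[
D(a)\ge x_2(u,b^*)\,p(v\mid u,a,b^*)\,\delta(v)\ge\frac{\rho}{d}\,\delta(v).
\]
Combining this with \eqref{e-D} proves \eqref{e-step}.

Start from a position $u_0$ with $\delta(u_0)=0$, and apply \eqref{e-step} repeatedly. Since $\phi_2$ strictly decreases, no position is repeated. So the sequence arrives at $t$ after $k\le m$ steps, and
\[
M=\delta(t)\le 2C\,(L+L^2+\dots+L^k)\le 2mCL^m .
\]
\qed

Note that the bound does not involve the smallest local cost. This is why (A2) is sufficient in place of positivity.

Lemmas~\ref{l-exist} and~\ref{l-bound} provide a bounded sequence of $\eps_k$-solutions with $\eps_k\to0$. Lemma~\ref{l-limit} turns it into a terminal uniform NE with costs at most $2m\rmax L^m$. Theorem~\ref{t-main} is proved.

\begin{remark}
With a third player, the decrease of $\phi_2$ could be due entirely to rare actions of that player, and \eqref{e-D} says nothing about where such actions lead. Theorem~\ref{t-three} shows that this obstacle is real.
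\end{remark}

\paragraph{Proof of Corollary~\ref{c-pi}.}
Let $U\subseteq V$ be the set of positions from which some situation reaches $t$ with probability $1$. Outside $U$ all effective costs are infinite. Call an action in $u\in U$ {\em admissible} if it leads to $U\cup\{t\}$ with probability $1$.

A situation that terminates with probability $1$ uses, almost surely, only admissible actions. So after deleting $V\setminus U$ and all other actions, we are left with a game satisfying (A1) and (A2). Take the NE given by Theorem~\ref{t-main} and extend it arbitrarily to $V\setminus U$. A deviation that uses a deleted action with positive probability costs $+\infty$. Hence the extension is a uniform NE.
\qed

\paragraph{Proof of Corollary~\ref{c-real}.}
No circulation has negative cost for player $i$. By Farkas' lemma, there is a potential $\psi_i$ with $\psi_i(t)=0$ such that
\[
\bar r_i(u,a)=r_i(u,a)+\sum_v p(v\mid u,a)\,\psi_i(v)-\psi_i(u)\ge0\qquad\text{for all } u,a.
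\]
The transformation preserves the costs of circulations. A set $K$ violating (A2) for $\bar r$ would support a circulation that is free for both players, so (A2) holds for $\bar r$. Theorem~\ref{t-main} now gives a terminal uniform NE for $\bar r$. Its expected number of moves is finite.

For every situation with a finite expected number of moves from $u$, the expected $r_i$-cost equals the expected $\bar r_i$-cost plus the constant $\psi_i(u)$. All other situations cost $+\infty$. So the same situation is a NE for $r$.
\qed

\section{Proof of Theorem~\ref{t-n}}\label{s-n}

By Lemmas~\ref{l-exist} and~\ref{l-limit}, it suffices to bound the $\eps$-solutions $(x,\phi)$ for small $\eps$. Let $c>0$ be the smallest local cost, and put $C=\rmax+1$ and $\kappa=C/c$. Let $T(u)$ be the expected number of moves from $u$ under $x$, and let $T^*=\max_u T(u)$. By Lemma~\ref{l-exist},
\[
c\,T(u)\le\phi_i(u)\le C\,T(u)\qquad\text{for all } i \text{ and } u.
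\]

Consider a move from $u$ to $v$, and let $i$ be the player who controls $u$. By (S3), the actions that do not minimize $Q_i(u,\cdot)$ have total probability at most $d\eps<1$. Therefore
\[
c\,T(u)\le\phi_i(u)\le C\big(1+T(v)\big)+d\eps\,C\,(1+T^*),
\]
and so $T(u)\le\kappa\,(T(v)+2+d\eps T^*)$.

By (A1), every position has a path to $t$ with at most $m$ moves. Iterating the last inequality along such a path gives
\[
T^*\le m\kappa^m\,(2+d\eps T^*).
\]
If $\eps\le1/(2dm\kappa^m)$, then $T^*\le4m\kappa^m$, and hence $\phi_i\le 4Cm\kappa^m$.
\qed

\section{Proof of Theorem~\ref{t-free}}\label{s-free}

Both examples are built around a {\em ring} of two positions $u$ and $w$, controlled by players 1 and 2, respectively. In the ring a player can {\em pass} to the other ring position at no cost, or {\em leave}. For a stationary situation, $p$ and $q$ denote the probabilities of leaving in $u$ and in $w$. Both games are symmetric under an exchange of the players.

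\subsection{Part (a)}

Leaving $u$ leads to $h_1$, and leaving $w$ leads to $g_1$, both at no cost. In each of the remaining six positions the owner can {\em stop}, that is, move to $t$, or {\em continue}.

\begin{center}
\begin{tabular}{c|c|c|c|c}
position & player & cost of stopping & continuing leads to & cost of continuing\\ \hline
$h_1$ & 2 & $(0,2)$ & $h_2$ & $(0,0)$\\
$h_2$ & 1 & $(4,1)$ & $h_3$ & $(0,0)$\\
$h_3$ & 2 & $(0,3)$ & $w$ & $(5,0)$\\ \hline
$g_1$ & 1 & $(2,0)$ & $g_2$ & $(0,0)$\\
$g_2$ & 2 & $(1,4)$ & $g_3$ & $(0,0)$\\
$g_3$ & 1 & $(3,0)$ & $u$ & $(0,5)$
\end{tabular}
\end{center}

The ring is the only cycle that is free for both players. Suppose that $x$ is a uniform NE, and let $\phi(v)=(R_1(v,x),R_2(v,x))$. Player 1 can force termination from every position, by leaving $u$ and stopping whenever possible. Hence $x$ is terminal, $p+q>0$, and in each position the owner uses only moves that minimize the local cost plus the cost of the continuation.

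Clearly $\phi_2(h_1)\le2$. Furthermore,
\begin{equation}\label{e-gate}
\phi(h_1)=(4,1)\ \text{ if }\phi_2(w)<3,\qquad \phi(h_1)=(0,2)\ \text{ if }\phi_2(w)>3 .
\end{equation}
Indeed, in the first case player 2 continues in $h_3$, so $\phi_1(h_3)\ge5$. Then player 1 stops in $h_2$, and player 2 continues in $h_1$. In the second case player 2 stops in $h_3$. Then player 1 continues in $h_2$, and player 2 stops in $h_1$. The symmetric statements hold for $g_1$ and $\phi_1(u)$.

By symmetry assume $q>0$. Player 1 can pass in $u$ until the play reaches $g_1$, so $\phi_1(u)\le\phi_1(g_1)\le2$. By the symmetric form of \eqref{e-gate}, $\phi(g_1)=(1,4)$, and thus $\phi_1(u)\le1$.

If $p>0$, the same argument for player 2 gives $\phi(h_1)=(4,1)$. As player 1 uses the move to $h_1$, we get $\phi_1(u)=4$, a contradiction.

If $p=0$, then $\phi(u)=\phi(w)=\phi(g_1)=(1,4)$. By \eqref{e-gate} we have $\phi(h_1)=(0,2)$, so player 1 gains by leaving $u$. This is again a contradiction.
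\qed

\subsection{Part (b)}

The game $\Gamma_0$ has four decision positions $u,w,g,h$ and four {\em exits}. An exit is a position without a choice, labelled by a pair $(a,b)$, from which the play moves to $t$ at cost $(a,b)$. All other moves are free. The initial position $s$ leads to each of $u,w,g,h$ with probability $1/4$.

\begin{center}
\begin{tabular}{c|c|l|l}
position & player & first action & second action\\ \hline
$u$ & 1 & pass: go to $w$ & leave: go to $h$\\
$w$ & 2 & pass: go to $u$ & leave: go to $g$\\
$g$ & 1 & stop: go to exit $(2,0)$ & toss: go to $u$ or exit $(1,32)$\\
$h$ & 2 & stop: go to exit $(0,2)$ & toss: go to $w$ or exit $(32,1)$
\end{tabular}
\end{center}

The two results of a toss have probability $1/2$ each. Thus every move from $g$ or $h$ leads to an exit with probability at least $1/2$.

Fix a stationary situation $x$ with $p+q>0$. The play then reaches an exit with probability $1$. Let $(f_1(v),f_2(v))$ be the expected label of this exit when the play starts in $v$. All these numbers lie in $[0,32]$. Put $\gamma=10^{-3}$.

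\begin{lemma}\label{l-dev}
Assume $q\ge p$ and $q>0$. Consider the following five deviations, each starting in the indicated position and followed by a return to $x$.
\begin{itemize}
\item[(D1)] In $u$, player 1 passes until the play reaches $g$.
\item[(D2)] In $g$, player 1 tosses once.
\item[(D3)] In $h$, player 2 stops.
\item[(D4)] In $u$, player 1 leaves once.
\item[(D5)] In $w$, player 2 passes once.
\end{itemize}
At least one of them lowers the deviating player's coordinate of the expected label by more than $\gamma$.
\end{lemma}

\proof
Suppose that none of them does. Let $o=(f_1(u)+1)/2$ be the cost to player 1 of tossing in $g$. By (D1) and (D2),
\[
f_1(u)\le f_1(g)+\gamma\le o+2\gamma .
\]
Hence $f_1(u)\le1+4\gamma$ and $o\le3/2$. If player 1 stops in $g$ with probability $\beta$, then $f_1(g)=o+\beta(2-o)$, so (D2) gives $\beta\le2\gamma\le1/4$. Therefore $f_2(g)\ge\frac34\cdot\frac12\cdot32=12$.

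Starting from $w$, the play leaves the ring towards $g$ with probability $q/(p+q-pq)\ge1/2$. Thus
\begin{equation}\label{e-six}
f_2(w)\ge6 .
\end{equation}
It follows that tossing in $h$ costs player 2 at least $7/2$. By (D3) we have $f_2(h)\le2+\gamma$, so player 2 tosses with probability at most $\gamma$. Hence $f_1(h)\le32\gamma$, and (D4) gives $f_1(u)\le33\gamma$.

Let $\lambda$ be the probability that the play starting from $u$ leaves the ring towards $g$. Since $f_1(g)\ge1/2$, we obtain $\lambda\le66\gamma$. Consequently
\[
f_2(u)\le f_2(h)+32\lambda\le2+2113\gamma .
\]
By (D5), $f_2(w)\le2+2114\gamma<6$, which contradicts \eqref{e-six}.
\qed

Now let $x$ be any stationary situation in $\Gamma_0$. If $p+q>0$, then Lemma~\ref{l-dev} or its symmetric form gives a deviation that gains more than $\gamma$ from one of the four decision positions. Using it when the first move selects that position, the player gains more than $\gamma/4=1/4000$ from $s$.

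If $p=q=0$, then the play from $u$ is infinite. By always leaving $u$, player 1 terminates from every position at cost at most $32$. This replaces an infinite effective cost by a finite one. If an infinite play costs $33$, player 1 uses this strategy only when the first move selects $u$, and gains at least $1/4$.
\qed

\section{Proof of Theorem~\ref{t-three}}\label{s-three}

When passing has a small positive cost, Lemma~\ref{l-dev} forces the two players of $\Gamma_0$ to wait in the ring for a time proportional to their stakes. We let a third player pay heavily for this waiting, and use that payment as a stake in further copies of $\Gamma_0$.

Take three copies $\Gamma^1,\Gamma^2,\Gamma^3$ of $\Gamma_0$, with indices modulo $3$, and let $s_k$ be the initial position of $\Gamma^k$. In $\Gamma^k$ the roles of players 1 and 2 are taken by players $k+1$ and $k+2$, respectively, and player $k$ has no choice. Put $\eta=10^{-7}$ and $W=10^{12}$, and modify the copies as follows.
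\begin{itemize}
\item An exit of $\Gamma^k$ with label $(a,b)$ leads to $s_{k+1}$ with probability $\eta a$, to $s_{k+2}$ with probability $\eta b$, and to $t$ otherwise. The labels are no longer costs.
\item Every move costs $1$ to every player, except that a move from a ring position of $\Gamma^k$ costs $W$ to player $k$.
\item A new initial position leads to each $s_k$ with probability $1/3$.
\end{itemize}
This game is positive, has perfect information, and satisfies (A1).

Suppose that $x$ is a terminal stationary NE. Each $s_k$ and each decision position is reached with positive probability before any player has made a choice. Therefore the effective costs from these positions are finite, and no player can improve from any of them. Put
\[
M_i=R_i(s_i,x),\qquad N_i=\max_{j\ne i}R_i(s_j,x).
\]

A {\em visit} to a copy ends with the move out of an exit. All deviations below concern the current visit only. During a visit, the expected number of moves from $g$ and $h$ is at most $2$, and so is the expected number of stays in the ring.

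First we bound $N_i$. In a copy $\Gamma^j$ with $j\ne i$, player $i$ controls a ring position and can always leave it. Then each stay in the ring takes at most two moves, and a visit starting in $s_j$ takes at most $1+4+2+1=8$ moves on average. Hence $N_i\le8+32\eta(M_i+N_i)$, which gives
\begin{equation}\label{e-N}
N_i\le16+64\eta M_i .
\end{equation}

Next fix $k$, and let $q$ be the larger of the two leaving probabilities in $\Gamma^k$. Since the costs are finite, $q>0$. Lemma~\ref{l-dev}, or its symmetric form, gives a player $i\ne k$ and a deviation from some position $z$ of $\Gamma^k$. Let $j$ be the third player. With or without the deviation, the effective cost of player $i$ from $z$ has the form
\[
T+\eta f\,M_i+\eta\hat f\,R_i(s_j,x).
\]
Here $T$ is the expected number of moves in the visit, $f$ is the coordinate of the expected exit label that belongs to player $i$, and $\hat f\in[0,32]$ is the other coordinate.

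The deviation lowers $f$ by more than $\gamma$. Under it, each stay in the ring takes at most $2/q$ moves on average, apart from the one extra pass in (D5). So after the deviation, $T\le1+4/q+2+1\le8/q$. Since the deviation is not profitable, \eqref{e-N} yields
\[
\eta\gamma M_i\le\frac8q+32\eta N_i\le\frac8q+512\eta+2048\eta^2M_i .
\]
We have $512\eta\le1\le1/q$ and $2048\eta\le\gamma/2$. Therefore
\[
\frac1q\ge\frac{\eta\gamma M_i}{18}.
\]

Finally, consider player $k$. From $s_k$ the play enters the ring with probability $1/2$. It then makes at least $1/q$ moves from ring positions on average, because each such move leaves the ring with probability at most $q$. Hence
\[
M_k\ge\frac{W}{2q}\ge\frac{W\eta\gamma}{36}\,M_i=\frac{100}{36}\,M_i .
\]
So for every $k$ there is an $i$ with $M_k>2M_i$. This is impossible, since $M_1,M_2,M_3$ are finite and positive.
\qed

\section{Proof of Theorem~\ref{t-mean}}\label{s-mean}

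Player 1 controls positions $y_1,y_2$, and player 2 controls $z_1,z_2$. They are joined by the following routes. The middle position of a route with two moves offers no choice.

\begin{center}
\begin{tabular}{l|c|c}
route & number of moves & total cost\\ \hline
stay: $y_k\to z_k$ & 1 & $(0,0)$\\
switch: $y_k\to z_{3-k}$ & 2 & $(1,0)$\\
short: $z_1\to y_1$ & 1 & $(0,6)$\\
long: $z_1\to y_1$ & 2 & $(6,8)$\\
short: $z_2\to y_2$ & 1 & $(4,0)$\\
long: $z_2\to y_2$ & 2 & $(0,1)$
\end{tabular}
\end{center}

Suppose that a stationary NE exists, and let $\alpha_k$ be the probability of the long route in $z_k$.

Assume first that player 1 never switches in at least one of $y_1,y_2$. Then the play ends up cycling through one pair $y_k,z_k$, and $k$ does not depend on the strategy of player 2. For $k=1$, the short and long cycles have mean costs $(0,3)$ and $(2,8/3)$, so player 2 takes the long route. For $k=2$, they have mean costs $(2,0)$ and $(0,1/3)$, so player 2 takes the short route. In both cases player 1 pays $2$.

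If player 1 always switches instead, then the ratio of cost to length over one tour through both pairs is $6/6$, $12/7$, $2/7$, or $8/8$, depending on the choices of player 2. So the mean cost of player 1 drops below $2$, a contradiction.

Assume now that player 1 switches with positive probability in both positions. Divide the play into rounds, each running from one visit to $\{y_1,y_2\}$ to the next. The long-run fraction $\pi_k>0$ of rounds that pass through $z_k$ does not depend on the strategy of player 2. The mean cost of player 2 is
\[
\mu=\frac{\pi_1(6+2\alpha_1)+\pi_2\alpha_2}{\ell+\pi_1\alpha_1+\pi_2\alpha_2},
\]
where $\ell>0$ does not depend on $\alpha_1,\alpha_2$.

The partial derivatives of $\mu$ with respect to $\alpha_1$ and $\alpha_2$ have the signs of $2-\mu$ and $1-\mu$. At a minimum, therefore, $\alpha_1>0$ implies $\mu\ge2$, while $\alpha_2<1$ implies $\mu\le1$. Hence $\alpha_1=0$ or $\alpha_2=1$. Accordingly, player 1 can obtain mean cost $0$ by moving to $y_1$ or to $y_2$ and staying there. But the current mean cost of player 1 is positive, because switches occur with positive frequency. This contradiction completes the proof.
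\qed

\end{document}
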